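\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\twr}{\mathrm{twr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}

\title{New explicit extractors for bit-fixing sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(n,k)$-bit-fixing source} is a random string of $n$ bits in which $k$ unknown positions are uniform and independent and all other positions are constant. We give a deterministic polynomial time algorithm that extracts $(1-o(1))k$ bits with error $2^{-k^c}$ from every such source, provided that
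$$k\geq (1+o(1))\log\log n.$$
Here $c>0$ is an absolute constant. The best previous polynomial time construction, due to Doron and Fridman, needs $k$ to be $\log n$ times a power of $\log\log n$.

For $k$ close to $\log\log n$ and constant error, our extractor outputs $k-O(1)$ bits. Cohen and Shinkar reached these parameters in 2014 in quasipolynomial time, and left open whether polynomial time suffices. No function, efficient or not, is known to extract almost all of the entropy when $k$ is much smaller than $\log\log n$.
\end{abstract}

\section{Introduction}

An \emph{$(n,k)$-bit-fixing source} is the uniform distribution on a $k$-dimensional subcube of $\{0,1\}^n$. Thus $k$ of the coordinates are \emph{free}, and the others take arbitrary fixed values. A function $F:\{0,1\}^n\to\{0,1\}^m$ is an \emph{$(n,k,\eps)$-extractor} if it maps every such source to a distribution within statistical distance $\eps$ of uniform. In other words, $F$ is a coloring of the cube with $2^m$ colors that is nearly balanced on every $k$-dimensional subcube. It is then nearly balanced on all larger subcubes too. A family of extractors is \emph{explicit} if one deterministic algorithm computes $F(x)$, from $x$ and the parameters, in time polynomial in $n$.

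These sources have been studied since the 1980s (see \cite{CGH}), and the aim is to make $m$ close to $k$ for $k$ as small as possible. Kamp and Zuckerman \cite{KZ} extracted $(1/2-o(1))\log k$ bits explicitly, whatever the value of $n$, and Reshef and Vadhan \cite{RV} later reduced the error. Gabizon, Raz, and Shaltiel \cite{GRS} gave explicit extractors with $(1-o(1))k$ output bits for $k\geq(\log n)^C$, and Rao \cite{Rao} did the same with error $2^{-k^{\Omega(1)}}$. In 2025, Doron and Fridman \cite{DF} lowered the requirement to
\begin{equation}\label{best}
k\geq \log n\,(\log\log n)^{C},
\end{equation}
which is the current record. To our knowledge, no explicit extractor with more than $O(\log k)$ output bits has been published for $k=o(\log n)$.

Much more is known if efficiency is relaxed. Cohen and Shinkar \cite{CS} found extractors with constant error and $k-O(1)$ output bits for
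\begin{equation}\label{cs}
k=(1+o(1))\log\log n,
\end{equation}
but their algorithm takes time $n^{O((\log\log n)^2)}$. They also deduced from Ramsey's theorem that at most $\frac12\log k+O(1)$ bits can be extracted once $n$ exceeds a tower of height $k^2$. For \emph{zero-fixing} sources, in which all fixed bits are $0$, they gave explicit extractors with $\Omega(k)$ output bits for $k\geq(\log\log n)^{2+o(1)}$, and Pudl\'ak and R\"odl \cite{PR} treated still smaller $k$. For general bit-fixing sources, the exponential gap between (\ref{best}) and (\ref{cs}) has remained.

\begin{problem}\label{prob}
Are there explicit extractors with the parameters obtained by Cohen and Shinkar in (\ref{cs})?
\end{problem}

We show that there are, and that almost all of the entropy can be extracted explicitly for every larger $k$ as well.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $k$ with
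$$\log\log n+\sqrt{\log\log n}\leq k\leq n,$$
there is an explicit $(n,k,2^{-k^c})$-extractor with $(1-o(1))k$ output bits.
\end{theorem}

At the lower end of this range we obtain a more precise result.

\begin{theorem}\label{sharp}
Let $n$ be sufficiently large and let $c=10^{-4}$. If $2^{-k^c}\leq\eps\leq 1/2$ and
$$\log\log n+5\log(k/\eps)+11\leq k\leq 2^{\sqrt{\log\log n}},$$
then there is an explicit $(n,k,\eps)$-extractor with at least $k-2\log(1/\eps)-7$ output bits.
\end{theorem}

Taking $\eps$ constant answers Problem \ref{prob}.

\begin{corollary}
Fix $0<\eps\leq1/2$. For large $n$ and $k=\lceil\log\log n+6\log\log\log n\rceil$, there is an explicit $(n,k,\eps)$-extractor with $k-O(1)$ output bits.
\end{corollary}

A substantial improvement of the lower bound on $k$ in Theorem \ref{main} would need a new existence result, and we leave this open.

\begin{problem}
Is there an $(n,k,1/4)$-extractor with $(1-o(1))k$ output bits for some $k=o(\log\log n)$ tending to infinity?
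\end{problem}

A seed of about $5\log(k/\eps)$ random bits is enough to shrink the source until an extractor can be found by search in polynomial time. The difficulty is to obtain this seed, which is longer than the $\frac12\log k$ bits that are available for arbitrary $n$. Our main idea is to produce it by stepping-up. Mubayi and Suk \cite{MS} stepped up from a graph directly to a 4-uniform hypergraph, so that the uniformity was no longer tied to the number of exponentials gained. They analyzed the resulting coloring by splitting a set repeatedly at its largest $\delta$-value. Our argument uses the same stepping-up framework and resembles theirs in both respects. We step up only a bounded number of times, but we color sets of unbounded size, and we spend the spare uniformity on recording the ascents and descents of the $\delta$-sequence.

Several other ingredients have earlier origins. Pudl\'ak and R\"odl \cite{PR} applied stepping-up to zero-fixing sources. Summing a coloring over all subsets of a given size, in order to neutralize the fixed ones, is a device of Pudl\'ak, R\"odl, and Sales \cite{PRS}. Taking a seed from the source itself is the method of \cite{GRS}, and condensing a source before searching for an extractor is the approach of \cite{CS}.

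Logarithms are to base 2, coordinates are indexed by $0,\ldots,n-1$, and we identify $\{0,1\}$ with $\F_2$. We write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. We have not tried to optimize constants.

\section{The stepping-up procedure and proof of Lemma \ref{seed}}

Both theorems take their seed from the following lemma, applied with $t=4$. The bound on the degree will be as important as the bound on the error.

\begin{lemma}\label{seed}
Let $t\geq1$ and $\ell\geq t+7$ be integers, and set $m=2^\ell$. If $m^{5^{t+1}}\leq k\leq n\leq\twr_t(m)$, then there is an $(n,k,4^{-m})$-extractor $E$ with $m$ output bits, each of which is a polynomial of degree at most $7\ell$ over $\F_2$. Moreover, $E$ can be computed in time $n^{O(t)}$.
\end{lemma}

For distinct nonnegative integers $u$ and $v$, let $\delta(u,v)$ be the highest position at which their binary expansions differ. A \emph{cell} of a finite set $Y$ of nonnegative integers is a nonempty set of the form $Y\cap[q2^h,(q+1)2^h)$, with $q,h\geq 0$ integers. The first two properties below are standard (see \cite{GRSp}), and the third is immediate from the definition.

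\begin{description}
\item[Property I:] If $u<v<w$, then $\delta(u,v)\neq\delta(v,w)$.
\item[Property II:] If $v_1<\cdots<v_r$, then $\delta(v_1,v_r)$ is the largest of the values $\delta(v_i,v_{i+1})$.
\item[Property III:] If $Z$ is a cell of $Y$ and $y\in Y\setminus Z$, then $\delta(y,z)$ is the same for all $z\in Z$, and it exceeds $\delta(z,z')$ for all distinct $z,z'\in Z$.
\end{description}

A cell with at least two elements splits into two cells at its largest $\delta$-value. In this way the cells of $Y$ form a binary tree whose root is $Y$ and whose leaves are the singletons.

Let $y_1<\cdots<y_r$ and $\delta_i=\delta(y_i,y_{i+1})$. We call $\{y_1,\ldots,y_r\}$ a \emph{chain} if $\delta_1,\ldots,\delta_{r-1}$ is strictly monotone. We call it a \emph{switch} if $r=6$ and
$$\max\{\delta_2,\delta_4\}<\delta_3<\min\{\delta_1,\delta_5\}.$$
The \emph{pairs} of the switch are $\{y_1,y_2\}$, $\{y_3,y_4\}$ and $\{y_5,y_6\}$.

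\begin{observation}\label{odd}
Among the eight triples $u<v<w$ that take one element from each pair of a switch, an odd number satisfy $\delta(u,v)<\delta(v,w)$, and an odd number satisfy $\delta(u,v)>\delta(v,w)$.
\end{observation}

\begin{proof}
We use Property II. If $u=y_1$, then $\delta(u,v)=\delta_1$, while $\delta(v,y_5)\leq\delta_3$ and $\delta(v,y_6)=\delta_5$. The comparison does not depend on $v$, so these triples contribute an even number to each count. If $u=y_2$, then the four values of $(\delta(u,v),\delta(v,w))$ are $(\delta_2,\delta_3)$, $(\delta_2,\delta_5)$, $(\delta_3,\delta_5)$ and $(\delta_3,\delta_4)$. Exactly three of them increase.
\end{proof}

\begin{lemma}\label{dich}
Let $L\geq768$ be an integer and let $|Y|\geq L^5$. Then $Y$ contains a chain with $L+1$ elements, or $L$ disjoint cells each of which contains a switch.
\end{lemma}

\begin{proof}
Assume that there is no such chain. A path from the root of the tree of cells to a leaf discards a cell on the left or on the right at every step. If $L$ cells were discarded on the same side, then one element from each of them, together with the leaf, would be a chain with $L+1$ elements. Hence every such path has fewer than $2L$ cells.

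We deduce that for $w\geq2$, a cell $Z$ with $|Z|\geq4Lws$ contains $s$ disjoint cells of size at least $w$. Call a cell inside $Z$ \emph{large} if it has at least $w$ elements. The minimal large cells are disjoint. If there are $b$ of them, then there are at most $2Lb$ large cells in all. Every element of $Z$ lies in a child of a large cell that is not itself large. Therefore $|Z|\leq 2w\cdot2Lb$, and $b\geq s$.

In particular, a cell of size at least $192L^2$ contains three disjoint cells of size at least $16L$, and the middle one contains two disjoint cells of size at least 2. Take two elements from each of these two cells, and one element from each of the two outer cells. By Property III, they form a switch. Finally, $|Y|\geq4L\cdot192L^2\cdot L$, so $Y$ has $L$ disjoint cells of size at least $192L^2$.
\end{proof}

We can now define $E$. Set $d=7\ell$. For a strictly monotone sequence $z=(z_1,\ldots,z_r)$, let
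$$\Delta z=(\delta(z_1,z_2),\ldots,\delta(z_{r-1},z_r)).$$
We regard a $d$-set $T\subset\{0,\ldots,n-1\}$ as an increasing sequence. The \emph{height} of $T$ is the least $j\in\{0,\ldots,t\}$ for which $\Delta^{j+1}T$ is not strictly monotone. If $T$ has height $j$ and $\Delta^{j+1}T=(\delta_1,\delta_2,\ldots)$, then for $1\leq i\leq d-t-2$ we put
$$\sigma_i(T)=\begin{cases}1&\text{if }\delta_i<\delta_{i+1},\\0&\text{otherwise.}\end{cases}$$
If there is no such $j$, we put $\sigma_i(T)=0$ for all $i$. Let $W$ be the family of the $m$ sets
$$\{4i+\eta_i:1\leq i\leq\ell\}\cup\{4\ell+4,\,4\ell+7\},\qquad \eta_1,\ldots,\eta_\ell\in\{0,1\}.$$
Each has $\ell+2$ elements, any two of which differ by at least 3, and $4\ell+7\leq d-t-2$. The output bits of $E$ are indexed by $w\in W$, and are given by
\begin{equation}\label{def}
E_w(x)=\sum_{|T|=d}\ \prod_{i\in w}\sigma_i(T)\prod_{v\in T}x_v\pmod 2.
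\end{equation}

The sum (\ref{def}) can be evaluated by dynamic programming. For each possible height $j$, build $T$ from left to right inside the support of $x$. Every comparison of consecutive terms of $T,\Delta T,\ldots,\Delta^{j+1}T$ involves at most $t+3$ consecutive elements of $T$. It is therefore enough to remember how many elements have been chosen, the last $t+2$ of them, and which of these sequences have had an ascent or a descent. This takes time $n^{O(t)}$.

For the rest of the section, fix an $(n,k)$-bit-fixing source with set of free coordinates $D$, and put $K=m^{16}$. We first step down until many switches appear.

\begin{lemma}\label{down}
There are a set $X\subset D$, integers $0\leq a\leq j\leq t$, and a strictly monotone map $\pi$ from $X$ to the nonnegative integers such that the following holds.
\begin{enumerate}
\item For every $T=\{v_1<\cdots<v_d\}\subset X$, the sequences $T,\Delta T,\ldots,\Delta^jT$ are strictly monotone, and $\Delta^jT=(\pi(v_{a+1}),\ldots,\pi(v_{a+d-j}))$.
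\item The set $\pi(X)$ has $K$ disjoint cells, each containing a switch.
\end{enumerate}
\end{lemma}

\begin{proof}
We increase $j$ one step at a time, maintaining part 1 together with
$$|X|\geq K^{5^{t-1-j}}\qquad\hbox{and}\qquad\max\pi(X)<\twr_{t-j}(m).$$
At the start, $j=a=0$, $X=D$ and $\pi$ is the identity. The two inequalities cannot both hold for $j=t-1$, since $K>m$. So $j\leq t-2$, and we may apply Lemma \ref{dich} to $\pi(X)$ with $L=K^{5^{t-2-j}}\geq K$. If it provides cells, we are done.

Otherwise there are $x_0<\cdots<x_L$ in $X$ for which the sequence $y_i=\delta(\pi(x_{i-1}),\pi(x_i))$, $1\leq i\leq L$, is strictly monotone. If it increases, then $\delta(\pi(x_h),\pi(x_i))=y_i$ for $h<i$ by Property II. We then replace $X$ by $\{x_1,\ldots,x_L\}$, $\pi$ by $x_i\mapsto y_i$, and $a$ by $a+1$. If it decreases, then $\delta(\pi(x_h),\pi(x_i))=y_{h+1}$ for $h<i$. We then replace $X$ by $\{x_0,\ldots,x_{L-1}\}$ and $\pi$ by $x_h\mapsto y_{h+1}$, and keep $a$. In both cases part 1 and the two inequalities hold for $j+1$.
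\end{proof}

Fix a nonempty $\Lambda\subset W$, and let $P$ be the restriction of $\sum_{w\in\Lambda}E_w$ to our source. This is a multilinear polynomial of degree at most $d$ in the free variables. The coefficient of the monomial indexed by a $d$-set $T\subset D$ is
$$\phi(T)=\sum_{w\in\Lambda}\prod_{i\in w}\sigma_i(T),$$
whatever the values of the fixed coordinates. For $u_1,\ldots,u_d\in\F_2^D$, define the multilinear form
$$\Phi(u_1,\ldots,u_d)=\sum_{v_1,\ldots,v_d\in D\text{ distinct}}\phi(\{v_1,\ldots,v_d\})\,u_1(v_1)\cdots u_d(v_d).$$
We identify subsets of $D$ with their indicator vectors. The heart of the argument is that $\Phi$ has a large diagonal restriction.

\begin{lemma}\label{diag}
Let $\Gamma=m4^d$. There are pairwise disjoint nonempty sets $U_{g,e}\subset D$, for $1\leq g\leq\Gamma$ and $1\leq e\leq d$, such that $\Phi(U_{g_1,1},\ldots,U_{g_d,d})=1$ if and only if $g_1=\cdots=g_d$.
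\end{lemma}

We postpone its proof, and first deduce Lemma \ref{seed} from it.

\begin{proof}[Proof of Lemma \ref{seed}]
Only the bound on the error remains. The $d$-fold discrete derivative of $P$ in directions $u_1,\ldots,u_d$ is the constant $\Phi(u_1,\ldots,u_d)$. Hence $d$ applications of the Cauchy--Schwarz inequality (see \cite{VW}) give
$$\big|\E(-1)^{P}\big|^{2^d}\leq\E(-1)^{\Phi(u_1,\ldots,u_d)},$$
where the $u_e$ are uniform and independent. The right side is the probability, over all arguments but the $e$th, that $\Phi$ vanishes identically as a linear function of $u_e$. It can therefore only increase when $u_e$ is restricted to a subspace, as observed by Lovett \cite{L}. For $e=1,\ldots,d$ in turn, restrict $u_e$ to the vectors $\sum_g\xi_{g,e}U_{g,e}$ with $\xi_{g,e}\in\F_2$. By Lemma \ref{diag}, the form becomes $\sum_g\prod_e\xi_{g,e}$. Thus
$$\big|\E(-1)^P\big|\leq\big(1-2^{1-d}\big)^{\Gamma/2^d}\leq\exp(-2m).$$
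This holds for every nonempty $\Lambda\subset W$. By Parseval's identity and the Cauchy--Schwarz inequality, the output of $E$ is within $2^{m/2}\exp(-2m)\leq4^{-m}$ of uniform.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diag}]
Take $X,\pi,a,j$ from Lemma \ref{down}. The preimages of the $K$ cells are disjoint intervals of $X$, which we call \emph{blocks}. Pulling back a switch gives three distinguished pairs in each block, and we number them from left to right. For $T\subset X$, note that $\phi(T)$ is determined by $\Delta^{j+1}T$.

We use two \emph{letters}, $\lS$ of length 1 and $\lB$ of length 3. A \emph{word} is a sequence of letters of total length $d$ with exactly $\ell+2$ letters $\lB$. Its letters occupy the positions $1,\ldots,d$ in order. The \emph{type} of a word is the set of integers $i$ such that some $\lB$ starts at position $a+i$.

Choose $w\in\Lambda$ with the smallest sum of elements, and let $\omega$ be the word of type $w$. It ends with $\lB\lB$ followed by $N=3\ell-a-9$ letters $\lS$. The number of other letters $\lS$ in $\omega$ is $\ell+a+3$, and
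\begin{equation}\label{few}
\ell+a+3<N
\end{equation}
because $\ell\geq t+7\geq a+7$. Name the letters of $\omega$ as follows. The last $\lB$ is $z_0$, the letters after it are $z_1,\ldots,z_N$, and the letters before it, read from right to left, are $z_{N+1},\ldots,z_R$. In particular, $z_{N+1}$ is a $\lB$. Distribute the indices $1,\ldots,d$ among these letters, one to each $\lS$ and three to each $\lB$.

We have $\Gamma(2R+1)\leq2^{15\ell}\cdot14\ell\leq K$. So we can choose $\Gamma$ groups of blocks, lying one after another in $X$, where group $g$ consists of
$$Z_{g,-R}<\cdots<Z_{g,0}<\cdots<Z_{g,R}.$$
The blocks $Z_{g,i}$ and $Z_{g,-i}$ are reserved for the letter $z_i$. For $i=0$ this is a single block.

\begin{enumerate}
\item[(a)] If $z_i$ is an $\lS$ with index $e$, then $U_{g,e}$ consists of one element from each of $Z_{g,i}$ and $Z_{g,-i}$.
\item[(b)] If $z_i$ is a $\lB$ with indices $e_1,e_2,e_3$, then $U_{g,e_r}$ is the union of the $r$th pairs of $Z_{g,i}$ and $Z_{g,-i}$.
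\end{enumerate}

Now $\Phi(U_{g_1,1},\ldots,U_{g_d,d})$ is the sum of $\phi(T)$ over the sets $T$ with one element in each $U_{g_e,e}$. We collect the terms according to their \emph{placement}, which records the block containing the element with index $e$, for every $e$.

\begin{claim}\label{c1}
A placement contributes $0$ unless the three indices of every $\lB$ lie in a common block.
\end{claim}

\begin{proof}
Otherwise one of these three indices is alone in its block. Exchanging its element for the other member of the same pair does not change the rank of that element in $T$. By Property III and part 1 of Lemma \ref{down}, it does not change $\Delta^{j+1}T$ either. So the terms cancel in pairs.
\end{proof}

Every remaining placement puts each letter in a block of its own. Reading the letters from left to right, it \emph{spells} a word.

\begin{claim}\label{c2}
Such a placement contributes $1$ if the word it spells has type in $\Lambda$, and $0$ otherwise.
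\end{claim}

\begin{proof}
The placement gives $8^{\ell+2}$ sets $T=\{v_1<\cdots<v_d\}$, with eight independent choices for each $\lB$. Only $j+2<\ell+2$ positions lie outside the range $a+2,\ldots,a+d-j-1$, so some $\lB$ lies entirely inside it. By Property III, the two terms of $\Delta^{j+1}T$ inside this letter are smaller than the terms immediately before and after them. Hence $T$ has height $j$, and $\sigma_i(T)$ compares
$$\delta(\pi(v_{a+i}),\pi(v_{a+i+1}))\qquad\hbox{with}\qquad\delta(\pi(v_{a+i+1}),\pi(v_{a+i+2})).$$
If a $\lB$ starts at position $a+i$, then $\sigma_i(T)$ depends only on the choice made for that letter. By Observation \ref{odd}, it equals 1 for an odd number of the eight choices, whether $\pi$ increases or decreases. If no $\lB$ starts there, then $v_{a+i},v_{a+i+1},v_{a+i+2}$ do not lie in one block, and by Property III the value $\sigma_i(T)$ is the same for all our sets $T$.

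Let $w'\in\Lambda$ and sum $\prod_{i\in w'}\sigma_i(T)$ over these sets. If some $\lB$ does not start at $a+i$ for any $i\in w'$, then the product is independent of its eight choices, and the sum is even. Otherwise $w'$ is the type of the word, since both sets have $\ell+2$ elements. The sum is then a product of odd numbers.
\end{proof}

By Claim \ref{c1}, we may assume that all indices of the letter $z_i$ have the same group $g(i)$. By Claim \ref{c2}, we must find the parity of the number of ways to put each $z_i$ in $Z_{g(i),i}$ or $Z_{g(i),-i}$ so that the resulting word has type in $\Lambda$.

\medskip

\emph{Case 1.} Suppose that the groups $g(i)$ are not all equal, and let $i$ be least with $g(i)\neq g(0)$. Any other letter $z_h$ in group $g(i)$ has $h>i$. So no letter lies between $Z_{g(i),-i}$ and $Z_{g(i),i}$, and moving $z_i$ from one to the other does not change the word. The count is even.

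\medskip

\emph{Case 2.} Suppose that all $g(i)$ are equal. Each $z_i$ with $i\geq1$ goes to the left or to the right of $z_0$, and on either side letters with larger subscripts are farther from $z_0$. Putting $z_1,\ldots,z_N$ on the right and the others on the left spells $\omega$. We show that no other choice gives a type in $\Lambda$.

All members of $W$ have the same largest element. Hence a word with type in $\Lambda$ has exactly $N$ letters after its last $\lB$. If a $\lB$ other than $z_0$ were on the right, then only letters with subscripts above $N$ could follow it, and by (\ref{few}) fewer than $N$ of those are letters $\lS$. So $z_0$ is the last $\lB$, and it starts at the same position as in $\omega$.

Any other $\lB$, say $z_i$, is on the left, where it is preceded by a subset of the letters $z_{i+1},\ldots,z_R$. It therefore starts no later than in $\omega$, with equality only if all of these letters are on the left. Since $w$ has the smallest sum in $\Lambda$, equality holds for every $\lB$. Taking $i=N+1$ shows that $z_{N+1},\ldots,z_R$ are all on the left. As $N$ letters follow $z_0$, the letters $z_1,\ldots,z_N$ are all on the right. The count is exactly 1, and Lemma \ref{diag} follows.
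\end{proof}

\section{A nearly lossless extractor for small $k$}

In this section we prove Theorem \ref{sharp}. We need two simple tools. The first is the usual polynomial hash. Let $q=2^e$ and $eL\geq\log n$. Cut the binary expansion of $v\in\{0,\ldots,n-1\}$ into $L$ elements of $\F_q$, and let $f_v$ be the polynomial of degree less than $L$ with these coefficients. For $\theta\in\F_q$, put $h_\theta(v)=f_v(\theta)$. Two distinct polynomials $f_u,f_v$ agree at fewer than $L$ points, which gives the following.

\begin{observation}\label{hash}
For every $k$-set $D\subset\{0,\ldots,n-1\}$, the map $h_\theta$ is injective on $D$ for all but at most $k^2L$ values of $\theta$.
\end{observation}

We will always have $q\leq n$, so the field $\F_q$ can be constructed by search in polynomial time. The second tool is an instance of the method of pessimistic estimators \cite{Rag}.

\begin{lemma}\label{search}
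Let $\mathcal F$ be a nonempty family of subsets of a finite set $\Omega$, each of size at least $M$. Let $R$ be a positive integer and let $\alpha\leq 1/2$ be a power of $2$ such that
$$\alpha^2M\geq R+\log|\mathcal F|+1.$$
In time polynomial in $|\Omega|$, $|\mathcal F|$ and $R$, one can find $G:\Omega\to\{1,\ldots,R\}$ that maps the uniform distribution on each $S\in\mathcal F$ to within $\alpha$ of uniform.
\end{lemma}

\begin{proof}
We assign the values of $G$ one point at a time. For $S\in\mathcal F$, let $u$ be the number of points of $S$ treated so far, and let $y_z+u/R$ be the number of them with value $z$. Define
$$\Psi_S=\exp\Big(\tfrac12\alpha^2(|S|-u)-2\alpha^2|S|\Big)\sum_{\xi\in\{-1,1\}^R}\exp\Big(\alpha\sum_{z}\xi_zy_z\Big),
\qquad\Psi=\sum_{S\in\mathcal F}\Psi_S.$$
The sum over $\xi$ equals $\prod_z2\cosh(\alpha y_z)$, so $\Psi$ can be approximated to within a factor $1+1/(8|\Omega|)$ in polynomial time. Initially $\Psi\leq|\mathcal F|2^R\exp(-3\alpha^2M/2)<1/2$.

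Suppose that the next point lies in $S$ and receives a uniformly random value $z$. For each $\xi$, the sum $\sum_{z'}\xi_{z'}y_{z'}$ changes by $\xi_z$ minus the average of the entries of $\xi$. This variable has mean zero and lies in an interval of length 2. By Hoeffding's lemma, the expectation of $\Psi_S$ is at most its current value. Hence some value $z$ does not increase $\Psi$. Always choosing the value that minimizes our approximation, we finish with $\Psi<\frac12(1+1/(8|\Omega|))^{2|\Omega|}<1$.

At the end, $1>\Psi_S\geq\exp(\alpha\sum_z|y_z|-2\alpha^2|S|)$ for every $S$. Thus the statistical distance $\sum_z|y_z|/(2|S|)$ is less than $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Set $b=\lceil\log(4k^5/\eps)\rceil$, and let $m=2^\ell$ be the least power of 2 with $m\geq b$. For large $n$ we have $\ell\geq11$ and
$$\log\log\log n\leq\log k\leq m\leq k^{2c}.$$
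Hence $n\leq\twr_4(m)$ and $m^{5^5}\leq k$, so Lemma \ref{seed} applies with $t=4$. Let $s(x)$ consist of the first $b$ bits of $E(x)$. They are polynomials of degree at most $d=7\ell\leq\frac12\log k$.

Let $L=k^3$, $e=\max\{b,\lceil k^{-3}\log n\rceil\}$ and $q=2^e$. Identify the strings $s\in\{0,1\}^b$ with distinct elements of $\F_q$. For each $s$, define an $\F_2$-linear map from $\F_2^n$ to $\Omega=\F_q^k$ by
$$H_s(x)=\sum_vx_v\,\big(1,h_s(v),h_s(v)^2,\ldots,h_s(v)^{k-1}\big).$$
If $h_s$ is injective on a $k$-set $D$, then the vectors with $v\in D$ form a nonsingular Vandermonde matrix. In that case $H_s$ is injective on every subcube whose set of free coordinates is $D$.

Let $M=2^{k-b-1}$. Let $\mathcal F$ be the family of all sets $A(V)\subset\Omega$, where $A:\F_2^k\to\Omega$ is an injective $\F_2$-affine map, and $V\subset\F_2^k$ has at least $M$ points and is the common zero set of $b$ polynomials of degree at most $d$. The map $A$ is described by $ek(k+1)$ bits, and the polynomials by at most $b(k+1)^d$ bits. Since $k\leq2^{\sqrt{\log\log n}}$, for large $n$ we have
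$$ek(k+1)\leq2k^2(b+1)+\frac{2\log n}{k}\leq\log n\qquad\hbox{and}\qquad b(k+1)^d\leq2^{(\log k)^2}\leq\log n.$$
Therefore $|\Omega|\leq n$, $|\mathcal F|\leq n^2$, and $\mathcal F$ can be listed in polynomial time.

Let $\alpha$ be the power of 2 with $\eps/4<\alpha\leq\eps/2$, and let $r=\lfloor k-b-2\log(1/\eps)\rfloor-6$. Using $2^b\leq8k^5/\eps$ and the lower bound on $k$, we get
$$\alpha^2M\geq\eps^22^{k-b-5}\geq\frac{\eps^32^{k-8}}{k^5}\geq8\log n.$$
In particular $r\geq1$. Also $2^r\leq\alpha^2M/2$, so Lemma \ref{search} applies with $R=2^r$. It yields a function $G:\Omega\to\{0,1\}^r$ in polynomial time. Our extractor is
$$F(x)=\big(s(x),\,G(H_{s(x)}(x))\big),$$
and it has $b+r\geq k-2\log(1/\eps)-7$ output bits.

Fix a subcube $C$ with set of free coordinates $D$, where $|D|=k$, and let $x$ be uniform on $C$. The seed $s(x)$ is within $4^{-m}$ of uniform. So for every $s$, the set $V_s=\{x\in C:s(x)=s\}$ has at least $(2^{-b}-4^{-m})2^k\geq M$ points. Moreover, $V_s$ is cut out of $C$ by $b$ polynomials of degree at most $d$.

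Call $s$ \emph{good} if $h_s$ is injective on $D$. For good $s$, the map $H_s$ takes $V_s$ bijectively onto a member of $\mathcal F$. Hence, conditioned on $s(x)=s$, the second part of $F(x)$ is within $\alpha$ of uniform. By Observation \ref{hash}, the proportion of seeds that are not good is at most $k^5/2^b\leq\eps/4$. The distance of $F(x)$ from uniform is therefore at most $4^{-m}+\eps/4+\alpha\leq\eps$.
\end{proof}

\section{An explicit extractor for all larger $k$}

When $k$ is larger, Lemma \ref{seed} gives a seed long enough to reduce the problem to one that has already been solved. We follow the scheme of Gabizon, Raz, and Shaltiel \cite{GRS}, and use two published results.

\begin{lemma}[Rao \cite{Rao}]\label{rao}
There are absolute constants $C_0,c_0>0$ such that, for all sufficiently large $n$ and $(\log n)^{C_0}\leq k\leq n$, there is an explicit $(n,k,2^{-k^{c_0}})$-extractor with $(1-o(1))k$ output bits.
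\end{lemma}

\begin{lemma}[Bellare and Rompel \cite{BR}]\label{tail}
Let $\tau\geq4$ be even, and let $Y$ be a sum of $\tau$-wise independent random variables with values in $[0,1]$. If $\mu=\E Y$ and $A>0$, then
$$\Pr\big[|Y-\mu|\geq A\big]\leq8\left(\frac{\tau\mu+\tau^2}{A^2}\right)^{\tau/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
If $k\leq2^{\sqrt{\log\log n}}$, apply Theorem \ref{sharp} with $\eps=2^{-k^{c}}$ and $c=10^{-4}$. Its lower bound on $k$ holds for large $n$, because $k\geq\log\log n+\sqrt{\log\log n}$. If $k\geq(\log n)^{C_0}$, apply Lemma \ref{rao}. We may thus assume that
$$2^{\sqrt{\log\log n}}<k<(\log n)^{C_0}.$$

Set $\gamma=\min\{10^{-5},1/(2C_0)\}$, $e=\lceil k^\gamma\rceil$ and $q=2^e$. Then $k\leq q\leq n$ for large $n$, and both $\log k$ and $\log\log n$ are $o(e)$. Use the hash functions $h_\theta$ with $L=\lceil\log n\rceil$. Fix a set $J\subset\F_q$ of size $q2^{-\lfloor(\log k)/2\rfloor}$.

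A \emph{seed} is a pair $s=(\theta,g)$, where $\theta\in\F_q$ and $g$ is a polynomial over $\F_q$ of degree less than $2e$. Seeds correspond to strings of $b=e+2e^2$ bits. Let $m$ be the least power of 2 with $m\geq b$. Then $\log\log n\leq m\leq k^{3\gamma}$, so Lemma \ref{seed} with $t=4$ gives an $(n,\lfloor\sqrt k/2\rfloor,4^{-m})$-extractor. Let $s(x)$ consist of its first $b$ output bits.

For a seed $s=(\theta,g)$, let $Q_s=\{v:g(h_\theta(v))\in J\}$, and define $H_s:\F_2^n\to\F_2^q$ by
$$H_s(x)_y=\sum_{v\notin Q_s,\ h_\theta(v)=y}x_v\qquad(y\in\F_q).$$
Put $k'=\lfloor k-3\sqrt k\rfloor$. Since $k'\geq(\log q)^{C_0}$, Lemma \ref{rao} gives an explicit $(q,k',2^{-(k')^{c_0}})$-extractor $G$ with $(1-o(1))k$ output bits. We claim that $F(x)=G(H_{s(x)}(x))$ is the required extractor. It is clearly computable in polynomial time.

Let $x$ be drawn from a source with set of free coordinates $D$, where $|D|=k$. Call a seed \emph{good} if $h_\theta$ is injective on $D$ and $\sqrt k/2\leq|D\cap Q_s|\leq3\sqrt k$. By Observation \ref{hash}, injectivity fails for at most a proportion $k^2L/q\leq2^{-e/2}$ of the $\theta$. When it holds and $g$ is uniform, $|D\cap Q_s|$ is a sum of $2e$-wise independent indicators with mean $\mu\in[\sqrt k,2\sqrt k]$. Lemma \ref{tail} with $\tau=2e$ and $A=\mu/2$ shows that the size condition then fails with probability at most $8\cdot4^{-e}$. So the proportion of seeds that are not good is at most $\rho=2^{-e/2}+8\cdot4^{-e}$.

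Fix a good seed $s$. Then $H_s(x)$ is a bit-fixing source with at least $k'$ free coordinates, so $G(H_s(x))$ is within $2^{-(k')^{c_0}}$ of uniform. It depends only on the coordinates outside $Q_s$. After conditioning on those coordinates, at least $\sqrt k/2$ free ones remain. Hence the conditional probability that $s(x)=s$ is at least $2^{-b}-4^{-m}\geq2^{-b}(1-2^{-m})$. It follows that for every output $z$,
$$\Pr[F(x)=z]\geq(1-2^{-m})\sum_{s\text{ good}}2^{-b}\Pr[G(H_s(x))=z].$$
Thus $F(x)$ is a mixture in which distributions within $2^{-(k')^{c_0}}$ of uniform have total weight at least $1-\rho-2^{-m}$. Its distance from uniform is at most $\rho+2^{-m}+2^{-(k')^{c_0}}$. For a sufficiently small absolute constant $c>0$, this and the errors in the other two ranges are at most $2^{-k^c}$.
\end{proof}

\end{document}
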